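\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\dl}{\delta}
\newcommand{\kk}{\kappa}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\Kd}{\mathfrak K_\delta}
\newcommand{\Ld}{\mathfrak L_\delta}
\newcommand{\V}{\mathcal V}
\newcommand{\PN}{\mathbf P_N}
\newcommand{\pf}{\mathfrak p}
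\newcommand{\KdV}{\mathrm{KdV}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Statistical equilibria for ILW: a short proof]
{A short proof of the deep-water and shallow-water limits of statistical
equilibria for the intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapouto, Li, and Oh constructed two families of conservation laws for the
periodic intermediate long wave equation. They proved that the first converges
to the Benjamin-Ono family in the deep-water limit, and that the second
collapses 2-to-1 onto the Korteweg-de Vries family in the shallow-water limit.
They then obtained the corresponding results for the generalized Gibbs measures
and their invariant dynamics. We give a short proof of all six of their
theorems. The two families turn out to be rescalings of the coefficients of one
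generating function, and the collapse follows from a parity count. A single
bound on Fourier symbols then yields the measures and their invariance in both
regimes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Intermediate long wave equation}

This paper concerns the intermediate long wave equation (ILW) on
$\T=\R/2\pi\Z$, a model for internal waves in a stratified fluid of depth
$0<\dl<\infty$:
\begin{equation}\label{ILW}
\dt u=\V_\dl(u):=\dx(\Kd u+u^2).
\end{equation}
Here $\Kd$, often written $\mathcal G_\dl\dx$, is the Fourier multiplier with
symbol
\[
\Kd(n)=n\coth(\dl n)-\dl^{-1},\qquad \Kd(0)=0.
\]
With $\mathfrak K_\infty(n)=|n|$, the case $\dl=\infty$ is the Benjamin-Ono
equation (BO). If $u$ solves \eqref{ILW}, then
$v(t,x)=\dl^{-1}u(\dl^{-1}t,x)$ solves the scaled ILW:
\begin{equation}\label{sILW}
\dt v=\wt\V_\dl(v):=\dx(\Ld v+v^2),\qquad \Ld=\dl^{-1}\Kd .
\end{equation}
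With $\mathfrak L_0(n)=\frac13n^2$, the case $\dl=0$ is the Korteweg-de Vries
equation (KdV). Throughout, $u$ and $v$ are real-valued and have mean zero.

Invariant measures attached to higher order conservation laws were constructed
by Zhidkov \cite{Zh} for KdV, and by Tzvetkov, Visciglia, and Deng
\cite{TV0,TV1,TV2,DTV} for BO. For ILW, Li, Oh, and Zheng \cite{LOZ} studied
the Gibbs measure and its limits as $\dl\to\infty$ and $\dl\to0$. Chapouto, Li,
and Oh \cite{CLO} treated all the higher orders. Their central result is a
2-to-1 collapse in the shallow-water limit: two consecutive conservation laws
of \eqref{sILW} converge to the same conservation law of KdV.

Our goal is a short proof of the six theorems of \cite{CLO}, which are
Theorems~\ref{THM1}, \ref{THM2}, and \ref{THM3}--\ref{THM6} below. The argument
is shorter for three reasons.

\begin{itemize}
\item[(i)] The deep-water and shallow-water conservation laws, which are built
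separately in \cite{CLO}, agree up to scaling. They are the coefficients of one
series, whose quadratic part is an explicit rational function.

\item[(ii)] The measures can be constructed from a size bound on the symbols of
the conservation laws. This bound is the same in both regimes and for both
parities, so no classification of monomials is needed.

\item[(iii)] Invariance only requires the defect of conservation under
frequency truncation to converge \emph{weakly} to zero. This is much easier to
prove than strong convergence.
\end{itemize}

No lemma of \cite{CLO} is used. Theorems \ref{THM1} and \ref{THM2}, including
the collapse, are proved from scratch. The other theorems use four general
results of probability and measure theory, stated in
Subsection~\ref{SUB:tools}, and the well-posedness theorem of Molinet and Vento
\cite{MV}.

\subsection{Conservation laws of ILW}\label{SUB:laws}

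We first recall the definitions made in \cite{CLO}. Let $D=-i\dx$, and read
$\dl^{-1}=0$ when $\dl=\infty$. For smooth $u$, the B\"acklund transform of
Satsuma, Ablowitz, and Kodama \cite{SAK},
\begin{equation}\label{BT1}
2u=\lambda(e^U-1)+(\Kd+D+\dl^{-1})U,
\end{equation}
has a unique formal solution $U=\sum_{n\ge1}\lambda^{-n}\chi_n$. The deep-water
conservation laws $E^\dl_{k/2}$ are determined by the triangular system
\begin{equation}\label{defE}
\Re\int_\T\chi_{k+2}\,dx=(-1)^{k+1}\sum_{j=0}^k\binom{k+2}{j+2}
\dl^{j-k}\,2^{j+2}E^\dl_{j/2}(u),\qquad k\ge0.
\end{equation}
The case $\dl=\infty$ defines the conservation laws of BO. As in \cite{CLO},
conservation refers to smooth solutions.

\begin{theorem}[deep-water regime]\label{THM1}
Let $k\ge0$ be an integer and $0<\dl\le\infty$. Then $E^\dl_{k/2}$ is conserved
by \eqref{ILW} and extends continuously to $H^{k/2}(\T)$. It has the form
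\[
E^\dl_{k/2}(u)=\frac12\sum_{n\ne0}T_\dl(n)|\ft u(n)|^2+R^\dl_{k/2}(u),
\]
where $R^\dl_{k/2}$ contains only terms of degree at least three, and
\begin{equation}\label{T}
T_\dl(n)=2^{-k}\sum_{\substack{0\le\ell\le k\\ \ell\text{ even}}}
\binom{k+1}{\ell+1}n^\ell\,\Kd(n)^{k-\ell}.
\end{equation}
In particular, $T_\infty(n)=|n|^k$. For every $u\in H^{k/2}(\T)$, we have
$E^\dl_{k/2}(u)\to E^\infty_{k/2}(u)$ as $\dl\to\infty$.
\end{theorem}

The shallow-water conservation laws are defined from the transform of Gibbons
and Kupershmidt \cite{GK,Kup}:
\begin{equation}\label{BT2}
v=\frac1{2\dl^2}\Big\{2i\zeta\dl V-\Big(1-\frac{i\dl}{\zeta}\Big)
(e^{2i\zeta\dl V}-1)\Big\}+\zeta V_x+i\zeta\dl\,\Ld V .
\end{equation}
Let $V=\sum_{n\ge0}\zeta^nh_n$ be its formal solution, so that $h_0=-v$. Let
$\pf(n)\in\{0,1\}$ be the parity of $n$, and put
$\wt h_n=(-i\dl)^{\pf(n)}\dl^{-2}\sum_{j=1}^n(i\dl)^{j-n}h_j$. Then
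\begin{equation}\label{deftE}
\wt E^\dl_\kk=\frac{(-1)^{\kk+1}}2\Re\int_\T\wt h_{2\kk+1}\,dx,\qquad
\wt E^\dl_{\kk-\frac12}=\frac{3(-1)^{\kk+1}}{4\kk}\Re\int_\T\wt h_{2\kk}\,dx,
\end{equation}
for $\kk\ge0$ and $\kk\ge1$, respectively. The conservation laws of KdV come
from the Gardner transform:
\begin{equation}\label{Gardner}
v=-V+\zeta^2V^2+\zeta V_x,\qquad V=\sum_{n\ge0}\zeta^nh_n^\KdV,\qquad
\wt E^\KdV_\kk=\frac{(-1)^\kk}2\int_\T h^\KdV_{2\kk+2}\,dx .
\end{equation}
We write $\wt E^0_{k/2}=\wt E^\KdV_{\lceil k/2\rceil}$. We also set $c_k=1$ for
even $k$ and $c_k=\frac3{k+1}$ for odd $k$.

\begin{theorem}[shallow-water regime]\label{THM2}
Let $k\ge0$ be an integer and $0\le\dl<\infty$. Then $\wt E^\dl_{k/2}$ is
conserved by \eqref{sILW}. It has the form
\[
\wt E^\dl_{k/2}(v)=\frac12\sum_{n\ne0}\wt T_\dl(n)|\ft v(n)|^2
+\wt R^\dl_{k/2}(v),
\]
where $\wt R^\dl_{k/2}$ contains only terms of degree at least three, and
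\begin{equation}\label{tT}
\wt T_\dl(n)=c_k\sum_{\substack{0\le\ell\le k\\ \pf(\ell)=\pf(k)}}
\binom{k+1}{\ell}\dl^{\ell-\pf(k)}n^{k-\ell}\Ld(n)^\ell .
\end{equation}
In particular, $\wt T_0(n)=n^{2\lceil k/2\rceil}$. For every $\kk\in\N$ and
$v\in H^\kk(\T)$, we have
\[
\lim_{\dl\to0}\wt E^\dl_{\kk-\frac12}(v)=\lim_{\dl\to0}\wt E^\dl_\kk(v)
=\wt E^\KdV_\kk(v).
\]
\end{theorem}

The following identity allows us to prove both theorems with one construction.

\begin{proposition}\label{PROP:scale}
For $k\ge0$ and $0<\dl<\infty$, we have
$\wt E^\dl_{k/2}(v)=2^kc_k\,\dl^{-2-\pf(k)}E^\dl_{k/2}(\dl v)$.
\end{proposition}

\begin{remark}
The change of variables that relates \eqref{BT1} to \eqref{BT2} is elementary,
and we do not claim it as new. What matters here is that it also matches the
two triangular corrections \eqref{defE} and \eqref{deftE}. Treating ILW as one
hierarchy is in the spirit of Buryak \cite{Bur} and Buryak and Rossi \cite{BR},
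who view it as a formal deformation of KdV. Harrop-Griffiths, Killip, and
Vi\c san \cite{HKV} use one perturbation determinant to obtain a priori bounds
in both regimes.

The idea of identifying the odd-order limit through the uniqueness of KdV
conservation laws \cite{KMGZ} is taken from \cite{CLO}. There, conservation of
the limit is deduced from the convergence of solutions. Here it is the limit of
an algebraic identity. We prove the required uniqueness by the standard
symbolic method; see, for example, \cite{SW}.
\end{remark}

\subsection{Generalized Gibbs measures}\label{SUB:meas}

Fix $k\ge2$ and $K>0$. Let $\eta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on
$[0,1]$, and supported in $[0,2]$, and put $\eta_K=\eta(\,\cdot\,/K)$. Let
$g_1,g_2,\dots$ be independent standard complex Gaussians with $\E|g_n|^2=1$,
and put $g_{-n}=\overline{g_n}$.

Consider a conservation law with quadratic weight $T$ and higher order part
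$R$. Let $\mu$ be the law of the random function $X$ with
$\ft X(n)=g_nT(n)^{-1/2}$.\footnote{With this normalization, $\mu$ has the
formal density $\exp(-\frac12\sum_{n\neq0}T(n)|\ft u(n)|^2)$, as prescribed in
\cite{CLO} and as needed for invariance. A footnote in \cite{CLO} gives $g_n$
variance $2$. Section~\ref{SEC:meas} applies to either choice.}
With $\PN$ the projection onto the frequencies $|n|\le N$, define
\begin{align*}
F_N(u)&=\eta_K(\|\PN u\|_{L^2})e^{-R(\PN u)},& d\rho_N&=Z_N^{-1}F_N\,d\mu,\\
F(u)&=\eta_K(\|u\|_{L^2})e^{-R(u)},& d\rho&=Z^{-1}F\,d\mu .
\end{align*}
Here $Z_N$ and $Z$ are normalizing constants, and $R(u)$ is the limit in
$\mu$-measure of $R(\PN u)$, which we show exists. We write
$\mu^\dl_{k/2},\rho^\dl_{k/2}$ for the measures attached to $E^\dl_{k/2}$, and
$\wt\mu^\dl_{k/2},\wt\rho^\dl_{k/2}$ for those attached to $\wt E^\dl_{k/2}$.
Thus $\wt\rho^0_{k/2}=\wt\rho^0_{\lceil k/2\rceil}$ is a KdV measure.

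\begin{theorem}[deep-water regime]\label{THM3}
Let $k\ge2$.

\noindent\textup{(i)} For $0<\dl\le\infty$ and $1\le p<\infty$, we have
$F_N\to F$ in $L^p(\mu^\dl_{k/2})$, uniformly in $\dl\ge\dl_0$ for each
$\dl_0>0$. The truncated measures converge to $\rho^\dl_{k/2}$ in total
variation, and $\rho^\dl_{k/2}$ is equivalent to
$\eta_K(\|u\|_{L^2})\,d\mu^\dl_{k/2}$.

\noindent\textup{(ii)} The measures $\rho^\dl_{k/2}$ and $\rho^\infty_{k/2}$ are
equivalent, and $\rho^\dl_{k/2}\to\rho^\infty_{k/2}$ in total variation as
$\dl\to\infty$.
\end{theorem}

\begin{theorem}[shallow-water regime]\label{THM4}
Let $k\ge2$.

\noindent\textup{(i)} The conclusions of Theorem \ref{THM3}\,\textup{(i)} hold
for $\wt\mu^\dl_{k/2}$ and $\wt\rho^\dl_{k/2}$ with $0\le\dl<\infty$, uniformly
in $\dl\le\dl_0$ for each finite $\dl_0$.

\noindent\textup{(ii)} For $\dl>0$, the measures $\wt\rho^\dl_{k/2}$ and
$\wt\rho^0_{\lceil k/2\rceil}$ are singular. As $\dl\to0$, the first converges
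weakly to the second on $H^s(\T)$ for every $s<\frac{k-1}2$.

\noindent\textup{(iii)} For $0<\dl_1<\dl_2<\infty$, the measures
$\wt\rho^{\dl_1}_{k/2}$ and $\wt\rho^{\dl_2}_{k/2}$ are singular if $k$ is odd
and equivalent if $k$ is even.
\end{theorem}

In \cite{CLO}, the densities are bounded by the variational method of Barashkov
and Gubinelli \cite{BG}. We keep its splitting into a Gaussian part and a
Cameron-Martin shift. We obtain the splitting from Gaussian concentration, as
in the generalized Fernique theorem of Friz and Oberhauser \cite{FO}.

\subsection{Dynamical problem}

We give $C(\R;H^s(\T))$ the topology of uniform convergence on bounded time
intervals.

\begin{theorem}[deep-water regime]\label{THM5}
Let $k\ge3$ and $\frac12<s<\frac{k-1}2$.

\noindent\textup{(i)} For $0<\dl\le\infty$, the measure $\rho^\dl_{k/2}$ is
invariant under the flow of \eqref{ILW}.

\noindent\textup{(ii)} There are random initial data $u_0^\dl$,
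$0<\dl\le\infty$, with laws $\rho^\dl_{k/2}$, with the following property.
Almost surely, as $\dl\to\infty$, we have $u_0^\dl\to u_0^\infty$ in $H^s(\T)$,
and the corresponding solutions of \eqref{ILW} converge in $C(\R;H^s(\T))$ to
the solution of BO with data $u_0^\infty$.
\end{theorem}

\begin{theorem}[shallow-water regime]\label{THM6}
Let $k\ge3$ and $\frac12<s<\frac{k-1}2$.

\noindent\textup{(i)} For $0\le\dl<\infty$, the measure $\wt\rho^\dl_{k/2}$ is
invariant under the flow of \eqref{sILW}. In particular, $\wt\rho^0_\kk$ is
invariant under KdV for every $\kk\ge2$.

\noindent\textup{(ii)} There are random initial data $v_0^\dl$,
$0\le\dl<\infty$, with laws $\wt\rho^\dl_{k/2}$, with the following property.
Almost surely, as $\dl\to0$, we have $v_0^\dl\to v_0^0$ in $H^s(\T)$, and the
corresponding solutions of \eqref{sILW} converge in $C(\R;H^s(\T))$ to the
solution of KdV with data $v_0^0$.
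\end{theorem}

For $k=2\kk-1$ and for $k=2\kk$, the limiting data have the same law
$\wt\rho^0_\kk$. This is the collapse at the level of the dynamics.

As in \cite{TV1,TV2,CLO}, we study the time derivative $G_N$ of the conservation
law along the truncated equation. Those papers prove that $G_N\to0$ in
$L^p(\mu)$. We prove only weak convergence in $L^2(\mu)$, which already shows
that $\rho$ solves the stationary Liouville equation. We pass from that equation
to invariance by the superposition principle, following Ammari and Liard
\cite{AL} and Ammari, Farhat, and Sohinger \cite{AFS}. Convergence of the
dynamics comes from compactness on path space, an argument used in
\cite{BTT,LOZ}. Thus we need neither an approximation result for the truncated
flow nor the deterministic convergence theorem of Li \cite{Li}.

\subsection{Organization of the paper}

Section \ref{SEC:pre} contains notation and standard tools. Theorems \ref{THM1}
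and \ref{THM2} are proved in Sections \ref{SEC:deep} and \ref{SEC:shallow}, and
Theorems \ref{THM3} and \ref{THM4} in Section \ref{SEC:meas}. Section
\ref{SEC:AC} derives the Liouville equation, and Section \ref{SEC:dyn} proves
Theorems \ref{THM5} and \ref{THM6}.

\section{Preliminaries}\label{SEC:pre}

\subsection{Notations and function spaces}

We put $\ft f(n)=(2\pi)^{-1/2}\int_\T fe^{-inx}dx$ and, for $f$ of mean zero,
$\|f\|_{H^s}^2=\sum_{n\ne0}|n|^{2s}|\ft f(n)|^2$. The derivative of a functional
$E$ at $u$ in the direction $f$ is $dE(u)[f]$. The coefficient of $z^m$ in a
formal series $\Gamma$ is $[z^m]\Gamma$. Let
\[
\Sigma_j=\big\{\vec n\in(\Z\setminus\{0\})^j:n_1+\dots+n_j=0\big\},\qquad
|\vec n|=\max_l|n_l| .
\]
The functional of degree $j$ with \emph{symbol} $m$ is
$\sum_{\Sigma_j}m(\vec n)\ft u(n_1)\cdots\ft u(n_j)$. We always take $m$ to be
symmetric. It is then determined by the values of the functional on real
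trigonometric polynomials of mean zero.

\begin{definition}\label{DEF:adm}
Let $I\subset[0,\infty]$ be a compact interval. Consider functionals
\[
E_\dl(u)=\frac12\sum_{n\ne0}T_\dl(n)|\ft u(n)|^2+R_\dl(u),\qquad
R_\dl=\sum_{j=3}^{k+2}R_{j,\dl},\qquad \dl\in I,
\]
where $R_{j,\dl}$ has degree $j$ and symbol $m_{j,\dl}$. We call this family
\emph{$k$-admissible} if $T_\dl$ and $m_{j,\dl}$ are real, even, and continuous
in $\dl$ at each fixed frequency, and if, uniformly in $\dl\in I$,
\begin{equation}\label{adm}
T_\dl(n)\ges|n|^k,\qquad |m_{j,\dl}(\vec n)|\les|\vec n|^{k+2-j}.
\end{equation}
\end{definition}

\subsection{On the multiplier operators}

We have $\Kd(n)=|n|\Lambda(\dl|n|)$, where
\[
\Lambda(x)=\coth x-\frac1x=\sum_{m\ge1}\frac{2x}{x^2+\pi^2m^2}.
\]
Since $\Lambda'(x)=x^{-2}-\sinh^{-2}x>0$, the function $\Lambda$ increases from
$0$ to $1$ on $(0,\infty)$. Also $\Lambda(x)\ge1-x^{-1}$,
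$\Lambda(x)\le\frac x3$, and $\Lambda(x)/x\to\frac13$ as $x\to0$. Hence
$\Kd(n)$ is continuous in $\dl\in(0,\infty]$, $\Ld(n)$ is continuous in
$\dl\in[0,\infty)$, and for $n\in\Z$,
\begin{equation}\label{mult}
\Kd(1)|n|\le\Kd(n)\le|n|,\qquad |n|-\Kd(n)\le\dl^{-1},\qquad
\Ld(1)|n|\le\Ld(n)\le\tfrac13n^2 .
\end{equation}

\subsection{On discrete convolutions}

Given $k\ge1$ and $3\le j\le k+2$, put
\[
s_j=\frac{k+2-j}2+\frac1{10},\qquad
\|f\|_*=\sum_{n\ne0}|n|^{-\frac1{10k}}|\ft f(n)|\les\|f\|_{H^{1/2}} .
\]
Note that $0<s_j<\frac k2$, and that $s_j<\frac{k-1}2$ when $j\ge4$.

\begin{lemma}\label{LEM:sum}
We have
\[
\sum_{\Sigma_j}|\vec n|^{k+2-j}\prod_{l=1}^j|\ft f(n_l)|
\les\|f\|_{H^{s_j}}^2\|f\|_*^{j-2}.
\]
Consequently, for a $k$-admissible family, $R_\dl(u)$ is continuous in
$(\dl,u)\in I\times H^{k/2}(\T)$.
\end{lemma}

\begin{proof}
By symmetry, assume that $|n_1|\ge|n_2|\ge\cdots$. Then $|n_2|\ges|\vec n|$, so
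\[
|\vec n|^{k+2-j}\les|n_1|^{s_j}|n_2|^{s_j}\prod_{l\ge3}|n_l|^{-\frac1{10k}}.
\]
Apply the Cauchy-Schwarz inequality in $n_1$ with $n_3,\dots,n_j$ fixed.
Continuity in $\dl$ follows by dominated convergence. Continuity in $u$,
uniformly in $\dl$, follows by multilinearity.
\end{proof}

The next estimate is of the kind used in \cite{TV0}. For $j\ge3$, let
\[
\Sigma^N_{j+1}=\{\vec n\in\Sigma_{j+1}:|\vec n|\le N<|n_1+n_2|\}.
\]

\begin{lemma}\label{LEM:count}
For $\alpha>1$, we have
$\displaystyle\sum_{\Sigma^N_{j+1}}\prod_{l=1}^{j+1}|n_l|^{-\alpha}
\les N^{-2\alpha}\sum_{n=1}^Nn^{1-\alpha}$.
\end{lemma}

\begin{proof}
Fix $n_1$ and $n_2$. One of the remaining frequencies exceeds $N/j$ in size, and
it is determined by the others. Since $\alpha>1$, the sum over the remaining
frequencies is $O(N^{-\alpha})$. Now assume by symmetry that $|n_1|\ge|n_2|$.
Then $|n_1|>N/2$ and $N-|n_2|<|n_1|\le N$, which leaves at most $2|n_2|$ values
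of $n_1$ for each $n_2$.
\end{proof}

\subsection{Tools from stochastic analysis}\label{SUB:tools}

Call a tuple of nonzero integers \emph{unpaired} if no two of its entries sum to
zero. Every element of $\Sigma_3$ is unpaired. By rotation invariance of each
$g_n$, the products $g_{n_1}\cdots g_{n_j}$ attached to two unpaired tuples are
orthogonal, unless one tuple is a permutation of the other. Hence
\begin{equation}\label{orth}
\E\Big|\sum_{\vec n\text{ unpaired}}c(\vec n)\,g_{n_1}\cdots g_{n_j}\Big|^2
\les_j\sum_{\vec n}|c(\vec n)|^2 .
\end{equation}

\begin{lemma}[Gaussian concentration \cite{Bor}]\label{LEM:Borell}
Let $\gamma$ be the standard Gaussian measure on a finite-dimensional Euclidean
space. If $\mathcal A$ is closed and $\gamma(\mathcal A)\ge\frac12$, then
$\gamma(\dist(\cdot,\mathcal A)>r)\le e^{-r^2/2}$ for all $r>0$.
\end{lemma}

\begin{lemma}[Kakutani's theorem \cite{Kak}]\label{LEM:Kak}
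Let $\mu,\mu'$ be the Gaussian measures with weights $T,T'$. Put
$t_n=T'(n)/T(n)$ and $\Delta=\sum_{n\ge1}(t_n-1)^2$. If $\Delta=\infty$, then
$\mu$ and $\mu'$ are singular. Otherwise they are equivalent, and
$d_{\rm TV}(\mu,\mu')^2\le2\Delta$.
\end{lemma}

The last bound holds because the Hellinger affinity
$\prod_{n\ge1}2\sqrt{t_n}/(1+t_n)$ is at least $1-\Delta$. The next lemma is the
stationary case of \cite[Theorem 7.1]{AT}.

\begin{lemma}[superposition principle]\label{LEM:super}
Let $\rho$ be a Borel probability measure on $\R^\N$, and let $b:\R^\N\to\R^\N$
be Borel with $\rho$-integrable components. Suppose that
$\int\sum_lb_l\,\partial_lf\,d\rho=0$ for every $C^1_b$ function $f$ of finitely
many coordinates. Then, for each $t_0>0$, there is a probability measure
$\mathbf Q$ on $C([-t_0,t_0];\R^\N)$ whose marginal at every time is $\rho$. It
is concentrated on curves $y$ with absolutely continuous coordinates such that
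$\dot y=b(y)$ almost everywhere.
\end{lemma}

\begin{lemma}[Skorokhod representation]\label{LEM:Sk}
Let $\nu_\dl$ be probability measures on a Polish space such that
$\nu_\dl\to\nu_{\dl_*}$ weakly as $\dl\to\dl_*$. Let $\mathcal S_\dl$ be closed
sets with $\nu_\dl(\mathcal S_\dl)=1$. Then, on one probability space, there are
$\mathcal S_\dl$-valued random variables $Y_\dl$ with laws $\nu_\dl$ such that
$Y_\dl\to Y_{\dl_*}$ almost surely.
\end{lemma}

\begin{proof}
Blackwell and Dubins \cite{BD} assign to every probability measure $\nu$ a
random variable $f_\nu$ with law $\nu$, all on one probability space. For each
$\nu$, the map $\nu'\mapsto f_{\nu'}$ is almost surely continuous at $\nu$.

Put $Y_\dl'=f_{\nu_\dl}$. On the null set where $Y'_\dl\notin\mathcal S_\dl$,
replace $Y'_\dl$ by the first point of a fixed dense sequence in
$\mathcal S_\dl$ that lies within $2\dist(Y_\dl',\mathcal S_\dl)$ of it. Call the
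result $Y_\dl$. Almost surely, $Y'_{\dl_*}$ lies in the support of
$\nu_{\dl_*}$, and then weak convergence gives
$\dist(Y'_{\dl_*},\mathcal S_\dl)\to0$. Hence
$\dist(Y'_\dl,\mathcal S_\dl)\to0$, so $Y_\dl$ has the same limit as $Y'_\dl$.
\end{proof}

\section{Deep-water conservation laws}\label{SEC:deep}

In this section, $0<\dl\le\infty$ and $u$ is smooth.

\subsection{The generating function}

Substitute $\lambda=z^{-1}-\dl^{-1}$, which is an invertible change between the
formal variables $\lambda^{-1}$ and $z$. Then \eqref{BT1} becomes
\begin{equation}\label{BT3}
U=2zu-z(\Kd+D)U-(1-z/\dl)(e^U-1-U).
\end{equation}
This equation has a unique formal solution $U=\sum_{m\ge1}U_mz^m$. Define
\[
\Gamma(z;u)=\int_\T(e^U-1-U)\,dx .
\]
Since $u$ has mean zero, integrating \eqref{BT3} gives
\begin{equation}\label{intU}
\int_\T U\,dx=-(1-z/\dl)\,\Gamma(z;u).
\end{equation}

\begin{lemma}\label{LEM:gen}
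We have $E^\dl_{k/2}(u)=(-1)^k2^{-k-2}\Re\,[z^{k+2}]\Gamma(z;u)$.
\end{lemma}

\begin{proof}
Call the right-hand side $\mathcal E_k$. Put $y=(\dl\lambda)^{-1}$, so that
$1-z/\dl=(1+y)^{-1}$ and $z=\lambda^{-1}(1+y)^{-1}$. Taking real parts of the
coefficients in \eqref{intU} gives
\[
\sum_{n\ge1}\lambda^{-n}\Re\int_\T\chi_n\,dx
=\sum_{j\ge0}(-1)^{j+1}2^{j+2}\mathcal E_j\,\lambda^{-j-2}(1+y)^{-j-3}.
\]
The coefficient of $y^{k-j}$ in $(1+y)^{-j-3}$ is
$(-1)^{k-j}\binom{k+2}{j+2}$. Thus the $\mathcal E_j$ solve \eqref{defE}.
\end{proof}

\subsection{Conservation}

The next lemma is the classical result of \cite{SAK}. We include the
computation.

\begin{lemma}\label{LEM:cons}
We have $dE^\dl_{k/2}(u)[\V_\dl(u)]=0$.
\end{lemma}

\begin{proof}
Let $M=\Kd+\dl^{-1}$, whose symbol is $n\coth(\dl n)$, and let $B=M+D$. We claim
that
\begin{equation}\label{coth}
B(f_x\,Mf)=\tfrac12\dx\big((Bf)^2\big).
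\end{equation}
In terms of symbols, this says
\[
B(n_1+n_2)\big(n_1M(n_2)+n_2M(n_1)\big)=(n_1+n_2)B(n_1)B(n_2).
\]
Put $a=\dl n_1$ and $b=\dl n_2$. After division by $n_1n_2(n_1+n_2)$, this is the
addition formula
\[
(1+\coth(a+b))(\coth a+\coth b)=(1+\coth a)(1+\coth b).
\]
The degenerate frequencies and the case $\dl=\infty$ follow by continuity.

Put $\phi=\lambda(e^U-1)$. Then $2u=\phi+BU$ and $\phi_x=(\lambda+\phi)U_x$. Let
$\dot U$ be the derivative of $U$ in the direction $\V_\dl(u)$. It satisfies
$\mathcal L\dot U=2\V_\dl(u)$, where $\mathcal L=\lambda+\phi+B$. Consider
\[
Y=\phi U_x+U_xMU+\Kd U_x .
\]
Using $\phi U_x=\phi_x-\lambda U_x$ and \eqref{coth}, we find
\begin{align*}
(\lambda+\phi)Y&=\phi\phi_x+\phi_xMU+(\lambda+\phi)\Kd U_x,\\
BY&=\Kd\phi_x-\lambda\Kd U_x+\dl^{-1}\phi U_x+\dx(\phi\,DU)
+\tfrac12\dx\big((BU)^2\big)+\Kd BU_x .
\end{align*}
Adding the two lines gives
\[
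\mathcal LY=\dx\Big(\Kd(\phi+BU)+\tfrac12(\phi+BU)^2\Big)=2\V_\dl(u).
\]
Since $z\mathcal L=1+O(z)$, the operator $\mathcal L$ is injective on formal
series. Hence $\dot U=Y$.

The first and last terms of $Y$ are $x$-derivatives. The middle term has integral
zero because the symbol of $M$ is even. Thus $\int_\T\dot U\,dx=0$, and we
conclude by \eqref{intU} and Lemma \ref{LEM:gen}.
\end{proof}

\subsection{Structure and convergence of the deep-water conservation laws}

A \emph{monomial of order $d$} in $\vec n$ is a product of $d$ factors, each
equal to some $n_l$ or to $\Kd(n_J)$. Here $n_J=\sum_{l\in J}n_l$ for a set $J$
of indices. By \eqref{mult}, such a monomial is $O(|\vec n|^d)$, uniformly in
$\dl$.

\begin{lemma}\label{LEM:struct}
The functional $E^\dl_{k/2}$ has terms of degrees $2\le j\le k+2$ only. Its
quadratic weight is \eqref{T}. Its symbol of degree $j$ is a linear combination,
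with real coefficients independent of $\dl$, of terms
\begin{equation}\label{terms}
\dl^{-a}q,\qquad 0\le a\le j-2,
\end{equation}
where $q$ is a monomial of order $k+2-j-a$ with an even number of factors of the
form $n_l$.
\end{lemma}

\begin{proof}
Write $e^U-1-U=\sum_mW_mz^m$. By \eqref{BT3}, we have $U_1=2u$, $W_1=0$, and for
$m\ge2$,
\[
W_m=\sum_{r\ge2}\frac1{r!}\sum_{m_1+\dots+m_r=m}U_{m_1}\cdots U_{m_r},\qquad
U_m=-(\Kd+D)U_{m-1}-W_m+\dl^{-1}W_{m-1}.
\]
By induction on $m$, the parts of degree $j$ of $U_m$ and $W_m$ are $j$-linear
Fourier multipliers. Their symbols are real combinations of terms $\dl^{-a}q$
with $q$ of order $m-j-a$, and
\[
a\le j-1\ \text{ in }U_m,\qquad a\le j-2\ \text{ in }W_m .
\]
Indeed, a product of $r\ge2$ factors of total degree $j$ has $a\le j-r$. The
recursion raises $a$ only in the term $\dl^{-1}W_{m-1}$, and only by one.

Now integrate $W_{k+2}$ and symmetrize. Since $u$ is real, taking the real part
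replaces a real symbol by its even part. As $\Kd$ is even, this deletes exactly
the monomials with an odd number of factors $n_l$. This proves \eqref{terms}.

The linear part of $U$ is $2z(1+z(\Kd+D))^{-1}u$. Hence the quadratic part of
$\Gamma$ is
\[
\sum_{n\ne0}\frac{2z^2|\ft u(n)|^2}{(1+z(\Kd(n)+n))(1+z(\Kd(n)-n))}.
\]
Its coefficient of $z^{k+2}$ is
\[
2(-1)^k\sum_{n\ne0}\frac{(\Kd(n)+n)^{k+1}-(\Kd(n)-n)^{k+1}}{2n}\,|\ft u(n)|^2 .
\]
The binomial theorem gives \eqref{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Conservation is Lemma \ref{LEM:cons}, and the form of the functional is Lemma
\ref{LEM:struct}. The coefficients in \eqref{T} are positive and sum to $1$. By
\eqref{mult}, we thus have $T_\dl(n)\sim|n|^k$ uniformly in $\dl\ge\dl_0>0$.
Together with \eqref{terms}, this shows that
\begin{equation}\label{adm1}
\{E^\dl_{k/2}\}_{\dl\in[\dl_0,\infty]}\ \text{ is $k$-admissible.}
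\end{equation}
Continuity on $H^{k/2}(\T)$ and convergence as $\dl\to\infty$ follow from Lemma
\ref{LEM:sum}, and from dominated convergence for the quadratic part.
\end{proof}

\section{Shallow-water conservation laws}\label{SEC:shallow}

\subsection{Reduction to the deep-water conservation laws}

\begin{proof}[Proof of Proposition \ref{PROP:scale}]
In \eqref{BT2}, set
\begin{equation}\label{subs}
u=\dl v,\qquad \zeta=iz,\qquad U=2i\zeta\dl V=-2\dl zV,
\end{equation}
and multiply by $2\dl$. The result is \eqref{BT1} with
$\lambda=z^{-1}-\dl^{-1}$. So $U$ is the solution of \eqref{BT3}, and
\eqref{intU} gives
\[
\Gamma(z;\dl v)=\frac{2\dl z}{1-z/\dl}\sum_{j\ge0}(iz)^j\int_\T h_j\,dx .
\]
Since $\int_\T h_0\,dx=0$, it follows that
\[
[z^{n+1}]\Gamma(z;\dl v)=2\dl\,i^n\sum_{j=1}^n(i\dl)^{j-n}\int_\T h_j\,dx .
\]
Comparing with the definition of $\wt h_n$, we obtain
\[
\int_\T\wt h_{2\kk+1}\,dx=\frac{(-1)^{\kk+1}}{2\dl^2}[z^{2\kk+2}]\Gamma,\qquad
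\int_\T\wt h_{2\kk}\,dx=\frac{(-1)^\kk}{2\dl^3}[z^{2\kk+1}]\Gamma .
\]
Insert these into \eqref{deftE} and apply Lemma \ref{LEM:gen}.
\end{proof}

Since $\V_\dl(\dl v)=\dl^2\wt\V_\dl(v)$, Lemma \ref{LEM:cons} now gives
\begin{equation}\label{cons2}
d\wt E^\dl_{k/2}(v)[\wt\V_\dl(v)]=0,\qquad \dl>0 .
\end{equation}
Moreover, the quadratic weight of $\wt E^\dl_{k/2}$ is
$2^kc_k\dl^{-\pf(k)}T_\dl$, which is \eqref{tT}.

\subsection{2-to-1 collapse}

We first show that the limit exists. Then we identify it.

\begin{lemma}\label{LEM:limit}
As $\dl\to0$, the symbols of $\wt E^\dl_{k/2}$ converge pointwise to polynomials.
Let $\mathcal P_k$ be the functional with these limiting symbols. If we use
$\mathcal P_k$ at $\dl=0$, the family is $k$-admissible on $[0,\dl_0]$ for every
finite $\dl_0$. Its weight satisfies $\wt T_\dl(n)\les n^{2\lceil k/2\rceil}$.
\end{lemma}

\begin{proof}
Recall that $\dl\Ld(n)\le|n|$. By \eqref{tT}, we have $\wt T_\dl(n)\sim n^k$ for
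even $k$ and $\wt T_\dl(n)\sim n^{k-1}\Ld(n)$ for odd $k$. Both bounds on
$\wt T_\dl$ then follow from \eqref{mult}.

Let $j\ge3$. By Proposition \ref{PROP:scale} and Lemma \ref{LEM:struct}, the
symbol of degree $j$ is a combination of the terms
\[
\dl^{\,j-2-a-\pf(k)}q,\qquad 0\le a\le j-2 .
\]
If the exponent of $\dl$ is nonnegative, the term is $O(|\vec n|^{k+2-j})$.

Otherwise $k$ is odd, $a=j-2$, and the term is $\dl^{-1}q$. Now $q$ has the odd
order $k+4-2j$, but an even number of factors $n_l$. It therefore contains a
factor $\Kd(n_J)$, and
\[
\dl^{-1}\Kd(n_J)=\Ld(n_J)\les|\vec n|^2 .
\]
Thus the term is $O(|\vec n|^{k+5-2j})$, and $k+5-2j\le k+2-j$.

In both cases the term converges to a polynomial, because $\Kd(n)\to0$ and
$\Ld(n)\to\frac13n^2$.
\end{proof}

\begin{lemma}\label{LEM:rigid}
Let $\mathcal P$ be a finite sum of functionals of degree at least three with
polynomial symbols. If $d\mathcal P(v)[\wt\V_0(v)]=0$ for all real trigonometric
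polynomials $v$ of mean zero, then $\mathcal P=0$.
\end{lemma}

\begin{proof}
Suppose not, and let $m$ be the nonzero symbol of lowest degree $j$. Only the
linear part $-\frac13\dx^3v$ of $\wt\V_0(v)$ contributes to the terms of degree
$j$ in the hypothesis. Hence $(n_1^3+\dots+n_j^3)\,m(\vec n)=0$ on $\Sigma_j$.

After the substitution $n_j=-n_1-\dots-n_{j-1}$, the polynomial
\[
n_1\cdots n_j\,(n_1^3+\dots+n_j^3)\,m(\vec n)
\]
vanishes on $\Z^{j-1}$, and so it is the zero polynomial. Since $j\ge3$, the
factor in front of $m$ is nonzero at $(1,\dots,1,1-j)$. Thus $m=0$ on
$\Sigma_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
Let $v$ be a trigonometric polynomial. Then \eqref{cons2} is a finite sum, and
letting $\dl\to0$ gives
\begin{equation}\label{cons3}
d\mathcal P_k(v)[\wt\V_0(v)]=0 .
\end{equation}
By density, \eqref{cons3} holds for all smooth $v$.

Next, with $U=2i\zeta\dl V$, rewrite \eqref{BT2} as
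\[
v=-V-\Big(1-\frac{i\dl}\zeta\Big)\frac{e^U-1-U}{2\dl^2}+\zeta V_x+i\zeta\Kd V .
\]
Coefficientwise in $\zeta$, we have $(e^U-1-U)/(2\dl^2)=-\zeta^2V^2+O(\dl)$. By
induction on $n$, the trigonometric polynomial $h_n$ therefore converges to
$h_n^\KdV$ as $\dl\to0$. Let $V_0$ be the solution of \eqref{Gardner}. Then
\[
\dl^{-2}\Gamma(z;\dl v)\longrightarrow-2\zeta^2\int_\T V_0^2\,dx
=-2\int_\T V_0\,dx,
\]
where the equality comes from integrating \eqref{Gardner}. By Proposition
\ref{PROP:scale} and Lemma \ref{LEM:gen}, we have
$\wt E^\dl_\kk(v)=\frac14\dl^{-2}\Re\,[z^{2\kk+2}]\Gamma(z;\dl v)$. Since
$\zeta=iz$, we conclude that $\mathcal P_{2\kk}=\wt E^\KdV_\kk$.

By \eqref{tT}, the functionals $\mathcal P_{2\kk-1}$ and $\mathcal P_{2\kk}$ have
the same quadratic part $\frac12\|v\|_{H^\kk}^2$. By \eqref{cons3} and Lemma
\ref{LEM:rigid}, they are equal. Thus $\mathcal P_k=\wt E^0_{k/2}$ for every $k$,
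and
\begin{equation}\label{adm2}
\{\wt E^\dl_{k/2}\}_{\dl\in[0,\dl_0]}\ \text{ is $k$-admissible.}
\end{equation}
Conservation is \eqref{cons2} and \eqref{cons3}. Convergence for
$v\in H^\kk(\T)$ follows from Lemma~\ref{LEM:sum}, and from dominated
convergence with $\wt T_\dl(n)\les n^{2\kk}$ for the quadratic part.
\end{proof}

\section{Generalized Gibbs measures}\label{SEC:meas}

Let $k\ge2$, and let $\{E_\dl\}_{\dl\in I}$ be any $k$-admissible family. We
write $X_\dl$, $\mu_\dl$, $F_{\dl,N}$, and $\rho_{\dl,N}$ for the objects of
Subsection \ref{SUB:meas}, with $N=\infty$ standing for the untruncated ones.
Implicit constants do not depend on $\dl$ or $N$.

Put $\sigma=\frac k2-\frac18$. The two largest frequencies in $\Sigma_3$ are
comparable, so
\begin{equation}\label{HS}
\sum_{\Sigma_3}|\vec n|^{2k-2}|n_1n_2n_3|^{-2\sigma}
\les\sum_{n_1\ne0}|n_1|^{-\frac32}\sum_{n_3\ne0}|n_3|^{-k+\frac14}<\infty .
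\end{equation}

\subsection{Uniform integrability of the densities}

\begin{proposition}\label{PROP:int}
For $1\le p<\infty$, we have
$\displaystyle\sup_{\dl\in I,\,N\in\N}\E\big[F_{\dl,N}(X_\dl)^p\big]<\infty$.
\end{proposition}

\begin{proof}
We omit the index $\dl$. All functions in this proof lie in the range of $\PN$.
For $l=0,1,2$, define
\[
\Xi_l(w;n_1,\dots,n_l)=\sum_{\substack{n_{l+1},\dots,n_3\\ \vec n\in\Sigma_3}}
m_3(\vec n)\,\ft w(n_{l+1})\cdots\ft w(n_3),
\]
and put
\[
\Xi(w)^2=\sum_{l=0}^2\ \sum_{n_1,\dots,n_l\neq0}
|n_1\cdots n_l|^{-2\sigma}|\Xi_l(w;n_1,\dots,n_l)|^2 .
\]
Expanding the cubic form and applying the Cauchy-Schwarz inequality gives
\begin{equation}\label{cubic}
|R_3(w+\Theta)-R_3(\Theta)|\les\Xi(w)\,(1+\|\Theta\|_{H^\sigma})^2 .
\end{equation}

By \eqref{orth}, \eqref{adm}, and \eqref{HS}, we have $\E\,\Xi(\PN X)^2\les1$.
Since $s_4<\frac{k-1}2$ and $k\ge2$, we also have
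$\E\|\PN X\|_{H^{s_4}}^2+\E\|\PN X\|_*\les1$. Hence, for some $C_0$ independent
of $\dl$ and $N$, the vector $\PN X$ lies in
\[
\mathcal A=\{w:\Xi(w)+\|w\|_{H^{s_4}}+\|w\|_*\le C_0\}
\]
with probability at least $\frac12$.

Now $\PN X$ is a standard Gaussian vector for the Euclidean norm
$(\sum T(n)|\ft\Theta(n)|^2)^{1/2}$, which dominates $\|\Theta\|_{H^{k/2}}$. Let
$r\ge1$. By Lemma \ref{LEM:Borell}, outside an event of probability at most
$e^{-r^2/2}$, we can write
\[
\PN X=w+\Theta,\qquad w\in\mathcal A,\qquad \|\Theta\|_{H^{k/2}}\les r .
\]
Suppose also that $\|\PN X\|_{L^2}\le2K$. Then $\|\Theta\|_{L^2}\les1$, and
interpolation gives
\[
\|\Theta\|_{H^s}\les r^{2s/k}\quad(0\le s\le\tfrac k2),\qquad
\|\Theta\|_*\les r^{1/k}.
\]
We apply Lemma \ref{LEM:sum} to $\Theta$ when $j=3$, and to $w+\Theta$ when
$j\ge4$. Since $2s_j+\frac{j-2}2\le k-\frac3{10}$, we get
\[
|R_3(\Theta)|+\sum_{j\ge4}|R_j(w+\Theta)|\les r^{2-\frac3{5k}} .
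\]
The right-hand side of \eqref{cubic} is $O(r^{2-\frac1{2k}})$. Therefore
\[
\mathbb P\Big(\|\PN X\|_{L^2}\le2K,\ |R(\PN X)|>Cr^{2-\frac1{2k}}\Big)
\le e^{-r^2/2},\qquad r\ge1 .
\]
As $2-\frac1{2k}<2$, the proposition follows.
\end{proof}

\subsection{Construction of the measures}

\begin{proposition}\label{PROP:cont}
For $1\le p<\infty$, the map $(\dl,N)\mapsto F_{\dl,N}(X_\dl)$ is well defined
and continuous from the compact set $I\times(\N\cup\{\infty\})$ to
$L^p(\Omega)$. Moreover:
\begin{itemize}
\item[\textup{(a)}] $F_{\dl,N}\to F_{\dl,\infty}$ in $L^p(\mu_\dl)$ and
$\rho_{\dl,N}\to\rho_{\dl,\infty}$ in total variation, uniformly in $\dl\in I$;
\item[\textup{(b)}] $\rho_{\dl,\infty}$ is equivalent to
$\eta_K(\|u\|_{L^2})\,d\mu_\dl$, and its density with respect to $\mu_\dl$ is
bounded in $L^p(\mu_\dl)$ uniformly in $\dl\in I$;
\item[\textup{(c)}] $\dl\mapsto\rho_{\dl,\infty}$ is weakly continuous on
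$H^s(\T)$ for every $s<\frac{k-1}2$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $R_{j,\dl}(\PN X_\dl)=\sum_{\Sigma_j}c(\vec n)g_{n_1}\cdots g_{n_j}$,
where
\[
c(\vec n)=\mathbf 1_{|\vec n|\le N}\,m_{j,\dl}(\vec n)
\prod_{l=1}^jT_\dl(n_l)^{-1/2}.
\]
Each coefficient is continuous in $(\dl,N)$ and is
$O(|\vec n|^{k+2-j}\prod_l|n_l|^{-k/2})$. For $j=3$, this majorant is in $\ell^2$
by \eqref{HS}. For $j\ge4$, it is in $\ell^1$ by Lemma \ref{LEM:sum} with
$\ft f(n)=|n|^{-k/2}$.

We use \eqref{orth} when $j=3$ and the triangle inequality when $j\ge4$. By
dominated convergence, $R_\dl(\PN X_\dl)$ extends to $N=\infty$ and is continuous
in $(\dl,N)$ with values in $L^2(\Omega)$. In the same way, $\PN X_\dl$ is
continuous with values in $L^2(\Omega;H^s)$ for $s<\frac{k-1}2$.

Thus $F_{\dl,N}(X_\dl)$ is continuous in probability. By Proposition
\ref{PROP:int} and Fatou's lemma, it is bounded in $L^{2p}(\Omega)$. Hence it is
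continuous in $L^p(\Omega)$.

A centered Gaussian measure on $L^2(\T)$ charges every ball centered at the
origin, and $R_\dl(X_\dl)$ is almost surely finite. So the normalizing constant
$Z_{\dl,N}=\E F_{\dl,N}(X_\dl)$ is positive. Being continuous on a compact set,
it is bounded below. This gives (b), and uniform continuity gives (a). For (c),
let $f$ be bounded and continuous on $H^s(\T)$. Then
\[
\int f\,d\rho_{\dl,\infty}
=Z_{\dl,\infty}^{-1}\,\E\big[f(X_\dl)F_{\dl,\infty}(X_\dl)\big]
\]
is continuous in $\dl$.
\end{proof}

\subsection{Deep-water and shallow-water convergence}

By \eqref{T} and \eqref{mult}, we have
\begin{equation}\label{ratio}
\big|T_\dl(n)|n|^{-k}-1\big|\les_k(\dl|n|)^{-1}
\end{equation}
for the deep-water weight and all $0<\dl<\infty$.

\begin{proof}[Proof of Theorem \ref{THM3}]
Part (i) is Proposition \ref{PROP:cont} applied to \eqref{adm1}. By
\eqref{ratio} and Lemma \ref{LEM:Kak}, the measures $\mu^\dl_{k/2}$ and
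$\mu^\infty_{k/2}$ are equivalent, and their total variation distance is
$O(\dl^{-1})$. Equivalence of $\rho^\dl_{k/2}$ and $\rho^\infty_{k/2}$ follows
from part (i).

Fix $N\in\N$. Then $F_{\dl,N}(u)$ is a continuous, compactly supported function
of $(\dl,\PN u)$, so it is bounded and converges uniformly in $u$ as
$\dl\to\infty$. Hence $\rho_{\dl,N}\to\rho_{\infty,N}$ in total variation. The
uniformity in Proposition \ref{PROP:cont}\,(a) allows us to let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM4}]
Part (i) and the weak convergence in (ii) are Proposition \ref{PROP:cont} applied
to \eqref{adm2}. By part (i), it suffices to prove the remaining claims for the
Gaussian measures. For $\dl>0$, \eqref{ratio} gives
\[
\wt T_\dl(n)=2^kc_k\,\dl^{-\pf(k)}|n|^k\big(1+O_\dl(|n|^{-1})\big).
\]
As $|n|\to\infty$, the ratio $\wt T_\dl/\wt T_0$ thus tends to $2^k$ for even $k$
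and to $0$ for odd $k$. The ratio $\wt T_{\dl_1}/\wt T_{\dl_2}$ is
$1+O(|n|^{-1})$ for even $k$, and tends to $\dl_2/\dl_1\ne1$ for odd $k$. Lemma
\ref{LEM:Kak} completes the proof.
\end{proof}

\section{Probabilistic asymptotic conservation}\label{SEC:AC}

From now on, $k\ge3$. We work with either of the families \eqref{adm1} and
\eqref{adm2}, together with its vector field, and we drop the tildes. In this
section $\dl$ is fixed and omitted. Put $u_N=\PN u$ and
\[
G_N(u)=dE(u_N)[\PN\V(u_N)] .
\]
This is the time derivative of $E(u_N)$ along the equation
$\dt u_N=\PN\V(u_N)$.

\begin{proposition}\label{PROP:weak}
As $N\to\infty$, we have $G_N\to0$ weakly in $L^2(\mu)$.
\end{proposition}

\begin{proof}
Since $dE(u_N)[\V(u_N)]=0$, we have
\[
G_N=-dE(u_N)\big[(1-\PN)\dx(u_N^2)\big].
\]
The quadratic part of $E$ does not contribute, by orthogonality. Thus
$G_N=\sum_{j=3}^{k+2}G_{N,j}$, where
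\[
G_{N,j}=-\frac{ij}{\sqrt{2\pi}}\sum_{\Sigma^N_{j+1}}
(n_1+n_2)\,m_j(n_1+n_2,n_3,\dots,n_{j+1})\prod_{l=1}^{j+1}\ft u(n_l).
\]
The coefficients in this sum are $O(N^{k+3-j})$.

\smallskip\noindent
$\bullet$ \textbf{Case 1:} $j\ge4$. The triangle inequality and Lemma
\ref{LEM:count} with $\alpha=\frac k2\ge\frac32$ give
\[
\|G_{N,j}\|_{L^2(\mu)}\les N^{k-1}\cdot N^{-k}\cdot N^{1/2}\longrightarrow0 .
\]

\smallskip\noindent
$\bullet$ \textbf{Case 2:} $j=3$. If two entries of $\vec n\in\Sigma_4$ sum to
zero, then so do the other two. In that case $\prod_l\ft u(n_l)$ is unchanged by
$\vec n\mapsto-\vec n$, while the coefficient changes sign because $m_3$ is even.
These terms cancel, and only unpaired tuples remain. By \eqref{orth} and Lemma
\ref{LEM:count} with $\alpha=k\ge3$,
\[
\|G_{N,3}\|_{L^2(\mu)}^2\les N^{2k}\cdot N^{-2k}=1 .
\]
Each remaining tuple has an entry $n$ with $|n|>N/2$, and has no entry $-n$. By
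rotation invariance of $g_n$, the function $G_{N,3}$ is therefore orthogonal to
every square-integrable function of $u_{N_0}$ once $N\ge2N_0$. As $N_0$ varies,
such functions are dense in $L^2(\mu)$. Hence $G_{N,3}\to0$ weakly.
\end{proof}

\begin{proposition}[stationary Liouville equation]\label{PROP:Liou}
Let $f$ be a $C^1_b$ function of $u_{N_0}$ for some $N_0\in\N$. Then
$\int df(u)[\V(u)]\,d\rho(u)=0$.
\end{proposition}

\begin{proof}
Let $N\ge N_0$. Under $F_N\,d\mu$, the vector $u_N$ has a Lebesgue density
proportional to $\eta_K(\|u_N\|_{L^2})e^{-E(u_N)}$. The vector field
$\PN\V(u_N)$ is Hamiltonian, hence divergence free, and it is orthogonal to $u_N$
in $L^2$. Integration by parts in finite dimensions gives
\[
\int df(u)[\V(u_N)]\,F_N\,d\mu=\int G_N\,fF_N\,d\mu .
\]
By Proposition \ref{PROP:cont}, we have $F_N\to F$ in $L^2(\mu)$. So the
right-hand side tends to $0$ by Proposition \ref{PROP:weak}. On the left,
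$df(u)[\V(u_N)]$ converges to $df(u)[\V(u)]$ for every $u\in L^2(\T)$ and is
$O(1+\|u\|_{L^2}^2)$. It therefore converges in $L^2(\mu)$, and the claim
follows.
\end{proof}

\section{Dynamical problem}\label{SEC:dyn}

Fix $\frac12<s<\frac{k-1}2$ and put $\mathcal C=C(\R;H^s(\T))$. We need one fact
about the Cauchy problem; see \cite[Theorem 1.9 and Corollary 1.10]{MV}.

\begin{lemma}\label{LEM:MV}
The equations \eqref{ILW} for $0<\dl\le\infty$ and \eqref{sILW} for
$0\le\dl<\infty$ are globally well-posed in $H^s(\T)$. For every $t_0>0$, the
solution is unique in $C([-t_0,t_0];H^s(\T))$.
\end{lemma}

Write $\rho_\dl=\rho_{\dl,\infty}$. Let $\nu_\dl$ be the law on $\mathcal C$ of
the solution whose initial data has law $\rho_\dl$.

\subsection{Invariance of the generalized Gibbs measures}

\begin{proof}[Proof of Theorems \ref{THM5}\,\textup{(i)} and
\ref{THM6}\,\textup{(i)}]
Identify $u$ with the real and imaginary parts of $\ft u(n)$, $n\ge1$, and extend
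$\V_\dl$ by zero outside $L^2(\T)$. The measure $\rho_\dl$ is carried by
$\{\|u\|_{L^2}\le2K\}$. On this set, \eqref{mult} gives
$|\ft{\V_\dl(u)}(n)|\les|n|^3$.

Fix $t_0>0$. By Proposition \ref{PROP:Liou} and Lemma \ref{LEM:super}, there is a
probability measure $\mathbf Q$ on integral curves over $[-t_0,t_0]$ with all
time marginals equal to $\rho_\dl$. By Fubini's theorem, $\mathbf Q$-almost every
curve satisfies
\begin{equation}\label{Lip}
|\dt\ft u(t,n)|\le C|n|^3\quad\text{for all $n$ and almost every $t$.}
\end{equation}
By Proposition \ref{PROP:cont}\,(b) and the Cauchy-Schwarz inequality, we have
$\int|\ft u(n)|^p\,d\rho_\dl\les_p|n|^{-pk/2}$. For $p\ge2$, apply the inequality
\[
\sup_{|t|\le t_0}|y(t)|^p\le\frac1{2t_0}\int_{-t_0}^{t_0}|y|^p\,dt
+p\int_{-t_0}^{t_0}|y|^{p-1}|\dot y|\,dt
\]
to $y(t)=\ft u(t,n)$. Together with \eqref{Lip}, it gives
\[
\int\sup_{|t|\le t_0}|\ft u(t,n)|^p\,d\mathbf Q\les_{p,t_0}|n|^{3-(p-1)k/2}.
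\]
Fix $s<s'<\frac{k-1}2$ and choose $p$ large. By H\"older's inequality,
\begin{equation}\label{path}
\int\sum_{n\ne0}|n|^{2s'}\sup_{|t|\le t_0}|\ft u(t,n)|^2\,d\mathbf Q
\les_{t_0}\sum_{n\ne0}|n|^{2s'-k+\frac{k+6}p}<\infty .
\end{equation}
The constants in \eqref{Lip} and \eqref{path} are uniform in $\dl\in I$.

It follows that $\mathbf Q$-almost every curve is a solution in
$C([-t_0,t_0];H^s(\T))$. By the uniqueness in Lemma \ref{LEM:MV}, $\mathbf Q$ is
the restriction of $\nu_\dl$ to $[-t_0,t_0]$. Since $t_0$ is arbitrary, every
time marginal of $\nu_\dl$ equals $\rho_\dl$. This is the claimed invariance.
\end{proof}

\subsection{Dynamical convergence}

\begin{proof}[Proof of Theorems \ref{THM5}\,\textup{(ii)} and
\ref{THM6}\,\textup{(ii)}]
By \eqref{Lip}, \eqref{path}, and the Arzel\`a-Ascoli theorem, the family
$\{\nu_\dl\}_{\dl\in I}$ is tight on $\mathcal C$.

Let $\mathcal S_\dl\subset\mathcal C$ be the set of solutions with parameter
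$\dl$. It is defined by the conditions
\[
\ft u(t,n)=\ft u(0,n)+\int_0^t\ft{\V_\dl(u(t'))}(n)\,dt',
\qquad t\in\R,\ n\ne0 .
\]
Both sides are jointly continuous in $(\dl,u)$. Hence
$\{(\dl,u):u\in\mathcal S_\dl\}$ is closed in $I\times\mathcal C$.

Let $\dl_*=\infty$ in the deep-water regime and $\dl_*=0$ in the shallow-water
regime. Let $\nu$ be the weak limit of $\nu_{\dl_m}$ along some sequence
$\dl_m\to\dl_*$. By the portmanteau theorem, $\nu$ is carried by
$\mathcal S_{\dl_*}$. By Proposition \ref{PROP:cont}\,(c), its marginal at time
$0$ is $\rho_{\dl_*}$. Uniqueness then forces $\nu=\nu_{\dl_*}$. Thus
$\nu_\dl\to\nu_{\dl_*}$ weakly as $\dl\to\dl_*$.

Lemma \ref{LEM:Sk} now provides random solutions $u^\dl\in\mathcal S_\dl$ with
laws $\nu_\dl$ that converge almost surely to $u^{\dl_*}$ in $\mathcal C$. Their
initial values $u^\dl(0)$ are the required data.
\end{proof}

\end{document}
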